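# An obstruction to unitarity for admissible instantons with fixed four-volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each of three minisuperspace models of unimodular gravity, Daughton, Louko and Sorkin found one no-boundary saddle point compatible with unitary evolution in the four-volume $T$. They left open whether these saddle points pass their proposed test of admissibility, which is based on a scalar test field, and what happens when more degrees of freedom are included. We treat both questions in the full vacuum theory, for arbitrary topology and without symmetry. We prove that the imaginary part of the extrinsic curvature of an admissible saddle point is negative semidefinite. If it vanishes, the geometry has a real Lorentzian region that either cannot be time oriented or contains a compact Cauchy horizon. Otherwise, if the boundary expands sufficiently rapidly, as it does in a de Sitter phase, the saddle-point weight grows like $\exp(c\sqrt T)$ under rescaling, which is incompatible with unitarity. A monotonicity formula gives a related obstruction with no assumption on the expansion. The three distinguished saddle points are inadmissible for all boundary data and on every complex time contour. The nonunitary saddle point on the four-ball is admissible near isotropy, and we obtain an explicit bound on its anisotropy.

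## I. Introduction

The no-boundary wave function of unimodular gravity is given formally by
$$
\Psi(h,T)=\int\mathcal Dg\,e^{iS(g)} ,\tag{1.1}
$$
where the metrics live on a compact manifold $M$, induce the three-metric $h$ on its boundary $\Sigma$, and have Lorentzian four-volume $T$ [1–3]. The four-volume acts as a time variable [2,4]. If $|\Psi|^2$ is to define probabilities, its integral must be finite and independent of $T$.

Daughton, Louko and Sorkin [1] tested this requirement at the level of saddle points, extending their study of the Friedmann model [5]. They used the Taub model on the four-ball and on the cross-cap, and a Bianchi type I model on $D^2\times T^2$. Each manifold carried one saddle point compatible with normalizability and unitarity, although they suspected a loss of probability in the Taub cases. The one on $D^2\times T^2$ also described a classically expanding universe. They asked whether these findings would survive the addition of further degrees of freedom. They also suggested recognizing the valid saddle points by the convergence of the path integral of a scalar test field [6], and noted that this test depends on the choice of complex contour.

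The scalar test has since been developed into the Kontsevich–Segal–Witten (KSW) criterion [7,8]. The closest application we know is that of Hertog, Janssen and Karlsson [9], who studied squashed spheres and $S^1\times S^2$ at large volume and fixed real cosmological constant $\Lambda$. They argued that allowable saddle points should have enhanced weight, because the criterion fixes the sign of the bulk term in the action and the boundary term is subleading. Godet has remarked that toroidal saddle points violate the criterion [10]. On the canonical side, unitary wave packets in unimodular time have been built in isotropic models, with the superposition over $\Lambda$ left free [11,12].

The argument of Ref. [9] is not available in (1.1). Here the volume is real, $\Lambda$ is an unknown complex constant, and the boundary term is as large as the bulk term. We shall instead use the reality of the volume, which makes the scalar test very restrictive. We call a metric *admissible* if it passes the test in its limiting, non-strict form, for a field of arbitrary mass. This is implied by membership in the closure of the KSW domain.

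Our main result concerns an admissible saddle point on any $M$, with no symmetry assumed. Let $K_{ij}$ be the extrinsic curvature of $\Sigma$, and let $\kappa$ be the sum of the two smallest eigenvalues of $\operatorname{Re}K^i{}_j$. If $\kappa>0$ on $\Sigma$, we prove that
$$
8\pi G\operatorname{Im}S\le\Big(2T-\oint_\Sigma\frac{dA}{\kappa}\Big)\operatorname{Im}\Lambda ,\qquad \operatorname{Im}\Lambda\le0 .\tag{1.2}
$$
The bracket is positive when the boundary expands rapidly, and it is approximately $T/2$ in a de Sitter phase. We also prove that $\operatorname{Im}\Lambda$ can vanish only if the geometry is causally defective, in a sense made precise below. In all other rapidly expanding cases $\operatorname{Im}S<0$, and a scaling argument shows that the weight grows exponentially in $\sqrt T$. To the accuracy used in Ref. [1], admissibility, unitarity and rapid expansion therefore cannot hold together for a causally regular saddle point, whatever its topology.

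Section II sets out the two conditions, unitarity and admissibility. Section III treats saddle points with real $K_{ij}$. Section IV proves (1.2) and the monotonicity formula. Section V returns to the models of Ref. [1] and shows that the hypotheses are needed, and Section VI discusses the scope of the results.

We set $c=\hbar=1$ and display $G$. Lorentzian signature is $(-+++)$, and inequalities between real symmetric tensors are inequalities between quadratic forms.

## II. Saddle points in the unimodular theory

This section fixes the setting. Subsection II A gives the action and its scaling law, and subsection II B derives the first consequences of admissibility.

### A. Action and scaling

Let $M$ be a compact connected four-manifold, orientable or not, with connected nonempty boundary $\Sigma$. A *saddle point* with data $(h,T)$ is a smooth nondegenerate complex metric $g$ on $M$, together with a smooth choice of the density $\omega=\sqrt{-\det g}$, such that:

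- $R_{\mu\nu}=\Lambda g_{\mu\nu}$ for a complex constant $\Lambda$;
- $g$ induces the real Riemannian metric $h$ on $\Sigma$;
- $\int_M\omega=T$ is real and positive.

Near $\Sigma$ we use real coordinates $(t,x^i)$, with $t=0$ on $\Sigma$ and $t<0$ inside. On $\Sigma$ we define $N$ by $\omega=N\sqrt{\det h}$ and put
$$
K_{ij}=\frac1{2N}\big(\partial_tg_{ij}-D_ig_{tj}-D_jg_{ti}\big),\qquad K=h^{ij}K_{ij},\tag{2.1}
$$
where $D_i$ is the connection of $h$. An expanding Lorentzian universe has $K>0$. We write $dA$ for the volume element of $h$ and $\mathcal V$ for the three-volume.

With the bare cosmological constant set to zero, the action of a saddle point is
$$
8\pi G\,S=\tfrac12\int_MR\,\omega-\oint K\,dA=2\Lambda T-\oint K\,dA .\tag{2.2}
$$
We need two standard identities, which hold equally for complex metrics. They are the Gauss constraint,
$$
2\Lambda=R_h+K^2-K_{ij}K^{ij},\tag{2.3}
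$$
and the variation of the action along a smooth family of saddle points,
$$
\delta S=\frac{\Lambda}{8\pi G}\,\delta T+\frac1{16\pi G}\oint\big(K^{ij}-Kh^{ij}\big)\delta h_{ij}\,dA .\tag{2.4}
$$

For $\ell>0$, the metric $\ell^2g$ is again a saddle point, and
$$
S(\ell^2h,\ell^4T)=\ell^2S(h,T).\tag{2.5}
$$
A saddle point with $\operatorname{Im}S<0$ therefore belongs to a one-parameter family along which $|e^{iS}|=\exp(c\sqrt T)$, with $c>0$.

As in Ref. [1], we estimate $\Psi$ by a sum of terms $Pe^{iS}$. The prefactors are assumed not to compete with the exponentials, the set of contributing saddle points is assumed not to change with the arguments of $\Psi$, and the terms are assumed not to cancel. If $\operatorname{Im}S<0$ on some open set of data, then $|\Psi|^2$ grows exponentially in $\sqrt T$ on the rescaled sets. Their measure, in the inner products of Ref. [1], changes only as a power of $T$, so the norm is unbounded. At this accuracy, unitarity thus requires
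$$
\operatorname{Im}S\ge0\tag{2.6}
$$
of every contributing saddle point. This is the only interpretive step in the paper. The statements proved below are exact statements about $g$ and $S$.

### B. Admissible metrics

A real scalar test field has the action
$$
S_\phi=-\tfrac12\int_M\omega\,\big(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+m^2\phi^2\big).
$$
We call $g$ *admissible* if
$$
\operatorname{Im}\omega\le0,\qquad\operatorname{Im}(\omega g^{\mu\nu})\le0\tag{2.7}
$$
everywhere. These conditions say that $|e^{iS_\phi}|\le1$ for all $\phi$ and all $m^2\ge0$. Their strict versions make the Gaussian integral converge [6], and are the first two of the KSW conditions [7,8]. Equality has to be allowed, since the strict versions cannot hold when $T$ is real. Admissibility is preserved by the scaling (2.5).

Let $g$ be an admissible saddle point. The continuous density $\operatorname{Im}\omega$ is nonpositive and has zero integral, so it vanishes. Since $\omega$ has no zeros and $T>0$, we get $\omega>0$. The second condition in (2.7) then reads $\operatorname{Im}g^{-1}\le0$. The matrix identity $\operatorname{Im}g=-g\,(\operatorname{Im}g^{-1})\,g^\dagger$ converts this into a statement about $g$, and (2.7) becomes equivalent to
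$$
\omega>0,\qquad\operatorname{Im}g_{\mu\nu}\ge0 .\tag{2.8}
$$
In a homogeneous model, $\omega>0$ removes the contour ambiguity: the enclosed four-volume must itself be a real time coordinate.

On $\Sigma$, the tangential block $\operatorname{Im}g_{ij}$ vanishes. Semidefiniteness then forces $\operatorname{Im}g_{ti}=0$. From
$$
-\omega^2=\big(g_{tt}-h^{ij}g_{ti}g_{tj}\big)\det h
$$
we see that $g_{tt}$ is also real. Hence $g$ is real and Lorentzian at the points of $\Sigma$, with $N>0$, and (2.1) gives
$$
\operatorname{Im}K_{ij}=\frac1{2N}\,\partial_t\operatorname{Im}g_{ij}.
$$
As $\operatorname{Im}g_{ij}$ is nonnegative for $t<0$ and zero at $t=0$, we conclude that *every admissible saddle point satisfies*
$$
\operatorname{Im}K_{ij}\le0\quad\text{on }\Sigma .\tag{2.9}
$$
In particular, $K_{ij}$ is real if and only if $\oint\operatorname{Im}K\,dA=0$.

## III. Saddle points with real extrinsic curvature

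We now examine the case of equality in (2.9). Throughout this section $g$ is an admissible saddle point and $K_{ij}$ is real. By (2.3), $\Lambda$ is then real as well. Subsection III A shows that reality propagates into the interior, and subsection III B determines the causal structure of the real region.

### A. Propagation of reality

Write $g=\gamma+iB$ with $\gamma$ and $B$ real. Let $\Sigma'$ be either $\Sigma$ or a closed two-sided hypersurface in the interior. Suppose that $g$ is real and Lorentzian on $\Sigma'$, that $\Sigma'$ is spacelike, and that its extrinsic curvature is real. We show that $B=0$ on a one-sided collar of $\Sigma'$.

Uniqueness for the Cauchy problem cannot simply be quoted, because the field equations need not be hyperbolic where $g$ is complex, and $g$ is not assumed analytic. We use the positivity of $B$ instead.

Choose Gaussian normal coordinates for the real metric,
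$$
\gamma=-dt^2+\gamma_{ij}dx^idx^j,\qquad-\delta\le t\le0 ,
$$
with $\Sigma'$ at $t=0$. Put $F=\gamma^{ij}B_{ij}\ge0$, and let $|B|$ be the norm defined by $dt^2+\gamma_{ij}dx^idx^j$. At $t=0$ we have $B=0$ and $\partial_tF=0$. By decreasing $\delta$ we can make $|B|$ uniformly small.

The first step is to bound all of $B$ by $F$. Since $\det g$ is real,
$$
0=\operatorname{Im}\det(1+i\gamma^{-1}B)=-B_{tt}+F+O(|B|^3).
$$
The norm of a nonnegative matrix is at most its trace, so $|B|\le B_{tt}+F=2F+O(|B|^3)$. For small $\delta$, therefore,
$$
|B|\le3F .\tag{3.1}
$$

The second step uses only the reality of the scalar curvature $R=4\Lambda$. The metrics $g_\theta=\gamma+i\theta B$, with $|\theta|\le1$, are nondegenerate on the collar and interpolate between $\bar g$ and $g$. Hence
$$
0=\operatorname{Im}R(g)=\frac12\int_{-1}^1d\theta\,\Big[\big(g^{\mu\alpha}g^{\nu\beta}-g^{\mu\nu}g^{\alpha\beta}\big)\nabla_\mu\nabla_\nu B_{\alpha\beta}-R^{\alpha\beta}B_{\alpha\beta}\Big]_{g_\theta},\tag{3.2}
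$$
where the bracket is the linearized scalar curvature at $g_\theta$.

We regard (3.2) as a linear second-order equation for $B$ with given smooth coefficients. The coefficients are real, because $g_{-\theta}=\bar g_\theta$. The coefficient of $\partial_t^2B_{\alpha\beta}$ is
$$
P^{\alpha\beta}=\frac12\int_{-1}^1d\theta\,\big(g_\theta^{t\alpha}g_\theta^{t\beta}-g_\theta^{tt}g_\theta^{\alpha\beta}\big).
$$
At $B=0$ this is the spatial inverse metric $\gamma^{ij}$. Thus $P\cdot B=F+O(|B|^2)$, and by (3.1) we may assume that $P\cdot B\ge F/2$.

Integrate (3.2) over a slice of constant $t$, using the fixed volume element of $\Sigma'$. The slice is closed, so every spatial derivative can be moved from $B$ to the coefficients. Collecting the time derivatives, we obtain
$$
\frac{d^2}{dt^2}\oint P\cdot B+\frac d{dt}\oint Q_1\cdot B+\oint Q_0\cdot B=0 ,\tag{3.3}
$$
with smooth tensor fields $Q_0$ and $Q_1$. At $t=0$ the three integrals vanish, and so does the first derivative of $\oint P\cdot B$. Integrating twice gives
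$$
\oint_tP\cdot B=\int_t^0dt'\oint_{t'}\big[Q_1-(t'-t)Q_0\big]\cdot B .
$$
By (3.1), the nonnegative function $E(t)=\oint_tF$ then obeys
$$
E(t)\le C\int_t^0E(t')\,dt'
$$
for some constant $C$. Gronwall's inequality gives $E=0$, and (3.1) gives $B=0$ on the collar.

### B. Causal structure

Let $Z\subset M$ be the set of points where $g$ is real with Lorentzian signature. It contains $\Sigma$. It is closed, because $g$ is nondegenerate, and is therefore compact.

Suppose that $Z$ carries a continuous timelike vector field pointing out of $M$ along $\Sigma$. This field extends to a connected neighbourhood $U$ of the component of $Z$ containing $\Sigma$, on which $\gamma$ is Lorentzian and the field is timelike. We take $U$ to be a component of such a neighbourhood of all of $Z$, so that $U\cap Z$ is compact. After attaching a short collar beyond $\Sigma$, we have a time-oriented spacetime $(U,\gamma)$. The surface $\Sigma$ separates it, and future-directed causal curves cross $\Sigma$ only outward. Hence $\Sigma$ is acausal.

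We use the following results for a closed acausal spacelike hypersurface.

1. Its domain of dependence $D$ is open and globally hyperbolic. Its past Cauchy horizon is $H^-=\overline{D^-}\setminus D^-$, and from each point of $H^-$ there starts a future-inextendible null geodesic that remains in $H^-$ [13].
2. A globally hyperbolic spacetime with a smooth spacelike Cauchy surface $\Sigma$ splits smoothly as $\mathbb R\times\Sigma$, with spacelike slices and with $\Sigma$ as the zero slice [14].

Thus $D^-=(-\infty,0]\times\Sigma$. Let $t_0$ be the infimum of those $t\le0$ for which $g$ is real on $[t,0]\times\Sigma$, and suppose that it is finite. On the slice $t_0$ the metric is real. The extrinsic curvature is also real there: by hypothesis if $t_0=0$, and by continuity from above otherwise. Subsection III A then extends the real region below $t_0$, which is a contradiction. So $D^-\subset Z$.

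The closure of $D^-$ lies in $U\cap Z$ and is compact, whereas $D^-$ is not compact. It follows that $H^-$ is nonempty and compact. It imprisons null geodesics, so strong causality fails [13]. This last step is familiar from arguments about topology change and chronology violation [15].

In summary, *if an admissible saddle point has real $K_{ij}$, it is real and Lorentzian on a collar of $\Sigma$, and one of the following holds:*

*(i) its real Lorentzian region has no time orientation for which $\Sigma$ is a future boundary;*

*(ii) that region contains the whole past domain of dependence of $\Sigma$, together with a nonempty compact Cauchy horizon.*

We call such a saddle point *causally defective*. An admissible saddle point that is not causally defective has $\oint\operatorname{Im}K\,dA<0$.

## IV. Saddle-point wave functions for general topology

In this section we turn (2.9) into information about $|e^{iS}|$. Subsection IV A deals with a single saddle point whose boundary is expanding. Subsection IV B deals with families, and makes no assumption about expansion.

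### A. Rapidly expanding boundaries

Let $g$ be admissible, and write $K_{ij}=k_{ij}-iq_{ij}$ with $k_{ij}$ and $q_{ij}$ real. We denote the traces by $k$ and $q$. By (2.9), $q_{ij}\ge0$. The imaginary part of the constraint (2.3) is
$$
\operatorname{Im}\Lambda=-\big(kh^{ij}-k^{ij}\big)q_{ij}\tag{4.1}
$$
at every point of $\Sigma$. The smallest eigenvalue of $kh^{ij}-k^{ij}$ is the quantity $\kappa$ of the Introduction.

Suppose that $\kappa>0$ on $\Sigma$. Then (4.1) gives
$$
0\le q\le-\frac{\operatorname{Im}\Lambda}{\kappa}.\tag{4.2}
$$
Thus $\operatorname{Im}\Lambda\le0$, and by (4.1) and (4.2) equality holds if and only if $K_{ij}$ is real. Because $\Lambda$ is constant, we can integrate (4.2) and insert it in (2.2):
$$
8\pi G\operatorname{Im}S=2T\operatorname{Im}\Lambda+\oint q\,dA\le\Big(2T-\oint\frac{dA}\kappa\Big)\operatorname{Im}\Lambda .\tag{4.3}
$$
This proves (1.2). Equality holds whenever $k_{ij}$ is proportional to $h_{ij}$.

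We call the boundary *rapidly expanding* if
$$
\kappa>0\quad\text{and}\quad\oint\frac{dA}\kappa<2T .\tag{4.4}
$$
To interpret this, take $k_{ij}=Hh_{ij}$ with constant $H>0$. Then (4.4) reads $3H>3\mathcal V/4T$. In a homogeneous Lorentzian universe $3H=d\mathcal V/dT$, so the condition says that $\mathcal V$ grows faster than $T^{3/4}$. A de Sitter phase has $\mathcal V\approx3HT$, and the integral in (4.4) is then approximately $3T/2$. The condition therefore tolerates finite anisotropy and inhomogeneity. It involves only $h$, $T$ and the real part of $K_{ij}$.

Combining (4.3) with Section III, we have the main result. *On any $M$, an admissible saddle point with rapidly expanding boundary either is causally defective and has real action, or has*
$$
\operatorname{Im}\Lambda<0,\qquad\operatorname{Im}S<0 .\tag{4.5}
$$
*In the second case its weight grows as $\exp(c\sqrt T)$ under the scaling (2.5), and the unitarity condition (2.6) fails.*

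By (2.4), the weight in the second case also increases at fixed $h$, at the rate $\partial_T\ln|e^{iS}|=-\operatorname{Im}\Lambda/8\pi G$.

### B. Monotonicity

Consider a smooth family of saddle points through an admissible one. For a conformal variation $\delta h_{ij}=2\varphi h_{ij}$ at fixed $T$, equation (2.4) gives
$$
\delta\ln|e^{iS}|=\frac1{4\pi G}\oint\varphi\operatorname{Im}K\,dA .\tag{4.6}
$$
This is nonpositive when $\varphi\ge0$. For constant $\varphi>0$ it is strictly negative unless the saddle point is causally defective. Enlarging the universe thus lowers the weight. In particular, *the modulus $|e^{iS}|$ can have a critical point in $h$ at an admissible saddle point only if that saddle point is causally defective.*

A wave function without peaks might still carry its probability out to large volumes, as the Bianchi type I wave function of Ref. [1] appears to do. To examine this, fix $h$ and consider a smooth family of admissible saddle points with $0<T\le T_0$. After rescaling, this family covers all sufficiently large universes of the given shape. Define
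$$
\mu(T)=\frac{\operatorname{Im}S(h,T)}{\sqrt T}.
$$
Equations (2.2), (2.4) and (2.9) give
$$
\frac{d\mu}{dT}=\frac1{16\pi G\,T^{3/2}}\oint\operatorname{Im}K\,dA\le0 .\tag{4.7}
$$

Suppose that the member at $T_0$ is not causally defective and satisfies (2.6). Then $\mu(T_0)\ge0$ and $\mu'(T_0)<0$, so $\mu(T_1)>0$ for every $T_1<T_0$. By (2.5), $\operatorname{Im}S(\ell^2h,T)=\sqrt T\,\mu(T/\ell^4)$, and hence
$$
\big|e^{iS(\ell^2h,T)}\big|\le e^{-\mu(T_1)\sqrt T}\qquad\text{whenever }\ell^4\ge T/T_1 .\tag{4.8}
$$

In summary, *such a family either violates (2.6), or suppresses all three-volumes above a constant multiple of $T^{3/4}$, uniformly and exponentially in $\sqrt T$.* In the latter case it gives exponentially small weight to any late de Sitter phase of that shape, for which $\mathcal V\propto T$.

## V. Taub and Bianchi type I saddle points

We now apply the criterion to the solutions of Ref. [1]. Subsection V A excludes the three distinguished saddle points. Subsection V B treats the nonunitary saddle point on the ball, and subsection V C gives a causally defective example.

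We use the dimensionless variables of Ref. [1], which differ from the physical ones by positive constants. The metrics have the form
$$
ds^2=-\frac{dt^2}{a^2}+a^2(e^1)^2+b^2\big[(e^2)^2+(e^3)^2\big],\tag{5.1}
$$
with real invariant one-forms $e^i$. Here $t$ runs along a complex path $t(s)$, with $s$ increasing towards $\Sigma$. The enclosed four-volume $\tau$ satisfies $d\tau=b^2dt$. A star denotes a boundary value, and $\tau_*=T$.

### A. The three distinguished saddle points

The $22$ and $11$ components of the second condition in (2.7) are
$$
\operatorname{Im}\frac{dt}{ds}\le0,\qquad\operatorname{Im}\Big(\frac{b^2}{a^2}\frac{dt}{ds}\Big)\le0 .\tag{5.2}
$$
These are required even by a massless test field.

*The ball.* The regular solutions in Section III A of Ref. [1] can be written as
$$
\begin{gathered}
t=i\eta A^2c,\qquad b^2=A^2(1-c^2),\qquad \tau=-\tfrac{i\eta}3A^4(1-c)^2(2+c),\\
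\frac{a^2}{b^2}=\frac{4-\lambda A^2(1-c)(3+c)}{(1+c)^2}.
\end{gathered}\tag{5.3}
$$
The variable $c$ runs from $1$ at the centre to
$$
c_*=-1+\frac2{\epsilon V-1},\qquad V=\sqrt{1+12i\eta T/b_*^4},
$$
where $\eta,\epsilon=\pm1$ and $\operatorname{Re}V>1$. The total change in $t$ is
$$
i\eta A^2(c_*-1)=-\tfrac{i\eta}2\,b_*^2(\epsilon V-1).
$$
The distinguished saddle point has $\eta=1$ and $\epsilon=-1$. For it this change has positive imaginary part, which contradicts the first condition in (5.2).

*The cross-cap.* In Section IV A of Ref. [1], $t$ runs from $0$ to $t_*=yb_*^2/z$, where $3T/b_*^4=y(z+2)/z^2$. Eliminating $y$, we find
$$
t_*=\frac{3Tz}{b_*^2(z+2)},\qquad\operatorname{Im}t_*=\frac{6T\operatorname{Im}z}{b_*^2|z+2|^2}.
$$
The distinguished root $z_3$ lies in the second quadrant, so the first condition in (5.2) fails again.

*The manifold $D^2\times T^2$.* The distinguished solution in Section VI B of Ref. [1] has, near the centre of the disk,
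$$
a^2=2it+O(t^2),\qquad b=b_0+O(t),\qquad b_0=\frac{2iT}{a_*^2b_*}.
$$
Therefore
$$
\frac{b^2}{a^2}\,dt=\frac i2|b_0|^2\,\frac{dt}t+O(1)\,dt .
$$
The imaginary part of the integral of this form tends to $+\infty$ as the lower limit approaches the centre. This contradicts the second condition in (5.2).

The last case can also be excluded without assuming a homogeneous contour. On this solution $a^2b$ and $b^3$ are linear in $\tau$, with initial values $0$ and $b_0^3$. At the boundary, with a prime denoting $d/d\tau$,
$$
\frac{b'}b=\frac1{3T}\Big(1-\frac{b_0^3}{b_*^3}\Big),\qquad\frac{a'}a=\frac1{3T}\Big(1+\frac{b_0^3}{2b_*^3}\Big).\tag{5.4}
$$
The eigenvalues of $K^i{}_j$ are $\mathcal V$ times these rates. As $b_0^3$ is imaginary and nonzero, $\operatorname{Im}K_{ij}$ is indefinite, in conflict with (2.9). No deformation of the contour that fixes $\Sigma$ can change $K_{ij}$.

Equation (5.4) also gives $\oint dA/\kappa=3T/2$, while the action has $\operatorname{Im}S=2T^2/(3a_*^4b_*^2)>0$ [1]. This saddle point is thus rapidly expanding and satisfies (2.6), which shows that admissibility cannot be dropped from the main result.

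In summary, *each of the three distinguished saddle points is inadmissible, for all boundary data and for every path $t(s)$.*

### B. The nonunitary saddle point on the ball

Take $\eta=\epsilon=1$ in (5.3) and introduce $W=(3+c)/(1+c)$. This equals $2$ at the centre and $V$ at the boundary. Then
$$
b^4=\frac{12i\tau}{W^2-1},\qquad\frac{a^2}{b^2}=1+\zeta\,W(W-2),\qquad\tau\propto p(W):=\frac{4(W+1)(W-2)^2}{(W-1)^3},\tag{5.5}
$$
where $\zeta=1-\lambda A^2$ is fixed by $a_*/b_*$. Differentiation gives
$$
6\tau W'=(W^2-1)(W-2),\tag{5.6}
$$
$$
6\tau\,(b^2)'=(3+2W-W^2)\,b^2,\qquad6\tau\,(a^2-b^2)'=\Big(W^2+1+\frac2W\Big)(a^2-b^2).\tag{5.7}
$$

Write $V=X+iY$, so that $X^2-Y^2=1$, $X>1$ and $Y>0$. At the boundary, (5.7) yields
$$
\begin{aligned}
6T\operatorname{Im}(b^2)'&=-2Y(X-1)\,b_*^2,\\
6T\operatorname{Im}(a^2)'&=2Y(X-1)\Big[\frac{2X^2+2X+1}{2X^2-1}\,(a_*^2-b_*^2)-b_*^2\Big].
\end{aligned}\tag{5.8}
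$$
By (2.9), admissibility on any contour, homogeneous or not, therefore requires
$$
\frac{a_*^2}{b_*^2}\le\frac{2X(2X+1)}{2X^2+2X+1}.\tag{5.9}
$$
The bound tends to $6/5$ as $T/b_*^4\to0$ and to $2$ as $T/b_*^4\to\infty$. The value $6/5$ coincides with the threshold found in Ref. [9], partly numerically, for the related problem at fixed real $\Lambda$ and infinite volume.

We next show that the saddle point is admissible when $a_*/b_*$ is close to $1$. We follow (5.6) along real $\tau$, downward from $T$. Contours on which the volume element stays Lorentzian were also used in Ref. [9]. Let
$$
\Omega=\{W:\ \operatorname{Re}W>0,\ \operatorname{Im}W>0,\ \operatorname{Re}W^2>1\}.
$$
At any point $W=X+iY$ of its hyperbolic boundary,
$$
6\tau\,(\operatorname{Re}W^2)'=-8XY^2(X-1)<0 .
$$
As $\tau$ decreases, the path therefore enters $\Omega$ at $V$ and cannot leave through the hyperbola. Nor can it reach the real axis, which is invariant under (5.6).

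Along the path, $p(W)=p(V)\,\tau/T$. The number $p(V)=c_*^3-3c_*+2$ is not real. Indeed, $c_*=x+iy$ has $x=-1+1/X\in(-1,0)$ and $y\ne0$, so that
$$
\operatorname{Im}p(V)=y\,(3x^2-y^2-3)\ne0 .
$$
It follows that $W$ stays away from $\infty$, where $p=4$, and from the pole at $1$. The path thus exists for all $0<\tau\le T$. As $\tau\to0$ it tends to $W=2$, the only zero of $p$ in $\overline\Omega$. With $\tau=Ts^4$, the function $c$ is analytic in $s^2$ with nonzero derivative at the centre, so the metric is smooth there.

In $\Omega$ we have $0<\arg(W^2-1)<\pi/2$. By (5.5),
$$
0<\arg b^2<\frac\pi4\qquad(0<\tau<T).\tag{5.10}
$$
The function $\arg b^2$ tends to $\pi/4$ at the centre, and by (5.8) it has a simple zero at $\tau=T$. The path $W(\tau)$ does not depend on $a_*$. For $a_*/b_*$ near $1$, the function $\arg(a^2/b^2)$ is uniformly $O(\zeta)$, vanishes at $\tau=T$, and has derivative $O(\zeta)$ near that point. Hence $|\arg(a^2/b^2)|\le\frac12\arg b^2$ for small $\zeta$.

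Together with (5.10), this gives $\operatorname{Im}a^2\ge0$, $\operatorname{Im}b^2\ge0$ and $\operatorname{Im}(a^2b^4)\ge0$. Since $g_{\tau\tau}=-1/(a^2b^4)$ and $\tau$ is real, these are the conditions (2.8).

At $a_*=b_*$, equation (5.7) gives $\operatorname{Re}K=\mathcal V(X+1)/2T$, so that $\oint dA/\kappa=3T/(X+1)<2T$. The main result therefore applies, and (4.3) holds with equality. As a check, the action computed in Ref. [1] has
$$
\operatorname{Im}S=-\frac{b_*^2(X-1)(2X-1)}{6X}<0 .
$$

In summary, *for every $T$ and $b_*$, the saddle point with $\eta=\epsilon=1$ is admissible and rapidly expanding when $a_*/b_*$ is near $1$, and it is inadmissible whenever (5.9) fails.* The nonunitarity found for it in Ref. [1] is an instance of (4.5).

### C. Causally defective saddle points

Both alternatives of Section III occur. The real cross-cap solutions of Ref. [1] are admissible and not time orientable, which is alternative (i).

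For alternative (ii), take $M=S^1\times\overline B{}^3$ with
$$
ds^2=-dt^2+|d\mathbf x-H\mathbf x\,dt|^2,\qquad t\sim t+L,\qquad|\mathbf x|\le b,\qquad Hb>1 .\tag{5.11}
$$
This is a region of the de Sitter quotient studied by Gott and Li [16]. It is real, hence admissible, and it has $T=4\pi b^3L/3$.

The boundary metric is $a^2dt^2+b^2d\Omega_2^2$, with $a^2=H^2b^2-1$. The eigenvalues of $K^i{}_j$ are $a/b$, $a/b$ and $H^2b/a$. Thus $\kappa=2a/b$ and $\oint dA/\kappa=3T/2$. The boundary is rapidly expanding and the action is real, so (2.6) holds. The compact Cauchy horizon is at $|\mathbf x|=1/H$, with closed timelike curves behind it. The exception in the main result therefore cannot be removed.

## VI. Summary and discussion

We have studied smooth no-boundary saddle points of vacuum unimodular gravity, with arbitrary topology and no symmetry. Because the four-volume is real, the scalar-field criterion forces $\operatorname{Im}g\ge0$ in the interior and $\operatorname{Im}K_{ij}\le0$ on the boundary. Equality on the boundary entails a causal defect. In all other cases the weight decreases strictly with the overall size of the universe, and for a rapidly expanding boundary it violates the unitarity condition (2.6).

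This answers the two questions of Ref. [1] in the negative, given the criterion proposed there. The three distinguished saddle points all fail the criterion. No additional degrees of freedom and no other four-manifold can supply an admissible, causally regular replacement that is both unitary and rapidly expanding. In particular, the apparent advantage of $T^3$ over $S^3$ rests on an inadmissible geometry.

The results have definite limits. The passage from $\operatorname{Im}S$ to the norm of $\Psi$ is made at saddle-point accuracy, and we have not defined the integral (1.1) beyond it. The general argument uses a test field of arbitrary mass, although the three exclusions of subsection V A need only a massless one. Metrics that degenerate at isolated points, as in Ref. [6], are not covered. We have also not determined whether (5.9) is sufficient for admissibility.

With minimally coupled matter, the derivations of (2.9) and (4.6) are unchanged, so the weight of an admissible saddle point still cannot increase when the boundary is enlarged. A potential for the matter breaks the scaling law (2.5), however, and the growth of the norm would need a separate analysis.

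Finally, the criterion is a proposal, and its status in gravity is debated [10,17]. Our results show what it costs to retain it. A unitary no-boundary state that describes a de Sitter phase must come from saddle points that fail the scalar test, from causally defective geometries such as (5.11), or from physics outside the smooth vacuum saddle-point approximation.
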